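\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\def\sumstar{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[A short proof of a weighted central limit theorem]{The weighted central limit theorem for four Dirichlet $L$--functions: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis, we give a short proof of the weighted central limit theorem of Bui, Florea and Milinovich for four Dirichlet $L$--functions at the central point. The weight, the range of moduli and the error term are unchanged. One local identity handles all six main terms of the twisted moment, and no mollified moment beyond the eighth is needed.
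\end{abstract}

\allowdisplaybreaks
\maketitle

\section{Introduction}

Selberg \cite{Se} proved that $\log|\zeta(1/2+it)|$ is asymptotically Gaussian, and Keating and Snaith \cite{KS} conjectured analogous laws for central values in families. For Dirichlet characters modulo $q$, such a law would imply that almost all central values are nonzero. Bui, Evans, Lester and Pratt \cite{BELP}, building on work of Radziwi\l\l\ and Soundararajan \cite{RS1,RS2}, avoided this obstacle by counting each character with a mollified central value as its weight.

Zacharias \cite{Z} showed that three twisted Dirichlet $L$--functions are simultaneously nonzero at $1/2$ for a positive proportion of characters. Under the Generalized Riemann Hypothesis (GRH), Bui, Florea and Milinovich treated four $L$--functions in \cite{BFM1}, and went on in \cite{BFM2} to find the weighted joint distribution of the four values. In this paper we give a simpler proof of the latter result.

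Let $q$ be a large prime. For $j=1,\ldots,4$, let $\chi_j$ be an even primitive character modulo $D_j$, where the $D_j$ are square-free and pairwise co-prime, and put $D=\max_j D_j$. The $\chi_j$ are understood to be distinct, so that at most one $D_j$ equals $1$.\footnote{This is implicit in \cite{BFM2}, and it is necessary. If $\chi_1=\chi_2$ and $U_1\cap U_2=\emptyset$, then the set in Theorem \ref{main} is empty.}

We recall the mollifier of \cite{BFM1,BFM2}. Put
\[
T=\log\log q,\qquad \beta_k=\frac{e^k}{T^5},\qquad q_k=q^{\beta_k},\qquad
\ell_k=2\Big\lfloor 2^{-1/4}\Big\lfloor\frac1{8\beta_k}\Big\rfloor^{3/4}\Big\rfloor
\]
for $0\le k\le K$, where $\beta_K$ is of constant size and $\beta_K<10^{-25}$. Let $I_0=(1,q_0]$, and let $I_k=(q_{k-1},q_k]$ for $k\geq1$. With $\lambda>0$ determined by $e^{-\lambda}=\lambda+\lambda^2/2$, set
\[
a(p;k)=\Big(1-\frac{\log p}{\log q_k}\Big)p^{-\lambda/\log q_k},
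\]
and let $a(n)$ be completely multiplicative with $a(p)=a(p;K)$. For any completely multiplicative $\xi$, define
\[
M_k(\xi)=\sum_{\substack{p|n\Rightarrow p\in I_k\\ \Omega(n)\le \ell_k}}\frac{\mu(n)a(n)\xi(n)}{\sqrt n},
\qquad M(\xi)=\prod_{k=0}^K M_k(\xi).
\]
The weight and the associated complex measure are
\[
F=W_1W_2\overline{W_3W_4},\qquad W_j(\chi)=L(\tfrac12,\chi\chi_j)M(\chi\chi_j),\qquad
\mu_F(S)=\frac{\E_\chi(F\one_S)}{\E_\chi F},
\]
where $\E_\chi$ is the average over the primitive characters $\chi \pmod q$.

\begin{theorem}[{\cite[Theorem 1.1]{BFM2}}]\label{main}
Assume GRH, and let $D^{272}\ll q^{11/16-1/2000}$. Uniformly for intervals $U_1,\ldots,U_4\subset\mathbb R$, we have
\begin{align*}
&\mu_F\bigg(\bigg\{\chi\ne\chi_0:\frac{\log|L(\frac12,\chi\chi_j)|}{\sqrt{\frac12\log\log q}}\in U_j,\ j=1,\ldots,4\bigg\}\bigg)\\
&\qquad=\frac1{4\pi^2}\int_{U_1\times\cdots\times U_4}e^{-|x|^2/2}\,dx+O_\varepsilon\big((\log\log q)^{-1/2+\varepsilon}\big).
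\end{align*}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{BFM2}}]\label{cor}
Under the same hypotheses, fix $c>0$. For $\gg_c q$ characters $\chi\pmod q$, all four values $|L(1/2,\chi\chi_j)|$ exceed $\exp(c\sqrt{\log\log q})$. For $\gg_c q$ characters, all four are nonzero and less than $\exp(-c\sqrt{\log\log q})$.
\end{corollary}

As in \cite{BFM2}, we start from three theorems of the earlier paper \cite{BFM1}.\footnote{They are written out in \cite{BFM1} for even characters. We quote them for all primitive characters, which is the form used in \cite{BFM2}; see (1.3), (1.4) and the footnote to Theorem 3.1 there. Our argument applies equally to the even characters alone.} The first is a twisted moment formula, stated as Theorem \ref{twisted} below. The other two are \cite[Theorems 1.4 and 1.5]{BFM1}. Under the hypotheses of Theorem \ref{main}, they give
\begin{equation}\label{upper}
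\E_\chi|W_j|^8\ll1,\qquad\text{and hence}\qquad \E_\chi|F|^2\ll1,
\end{equation}
and
\begin{equation}\label{lower}
|\E_\chi F|\gg1.
\end{equation}
We use \eqref{lower} only to divide by $\E_\chi F$ at the end. None of the lemmas or propositions of \cite{BFM2} is assumed.

From \cite{BELP,BFM2} we keep the plan of replacing each logarithm by a prime sum, whose characteristic function is computed in a random model. The proof becomes shorter for two reasons.

First, our prime sums run only over the window $(\log q)^6<p\le q_0$, and the random model is a combination of finite Euler products at the central point. In the window the $\chi_j$ are orthogonal up to $O(1/\log q)$, and each of the six main terms has local factors
\[
1-\frac1p\Big|\sum_{j=1}^4c_j\chi_j(p)\Big|^2+\text{(negligible)},\qquad c_j\in\{0,\pm1\}+\frac{iu_j}2 .
\]
This one formula produces the Gaussian and shows that the five swap terms are small. The primes outside the window contribute a constant, which we never have to evaluate. Thus we avoid the analytic continuation of the mollified model, the separate study of big, medium and small primes, and the appeals to the Euler product analysis of \cite[Section 7]{BFM1}. These make up Sections 4 and 5 of \cite{BFM2}.

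Second, a single application of Soundararajan's inequality \cite{So} does two jobs. It gives the upper bound needed to compare $\log|L|$ with the prime sum. It also bounds $|F|$ by a polynomial in primes lying beyond the window, after which smoothing with the Fej\'er kernel suffices. In \cite{BFM2} the smoothing uses Beurling--Selberg functions and mollified moments of order about $1/\varepsilon$. Such moments are proved in \cite{BFM1} with $\beta_K$ small in terms of the order, whereas \eqref{upper} lets one mollifier serve for every $\varepsilon$.

The individual tools are not new. Soundararajan's inequality already underlies \eqref{upper}, and our use of it is a one-scale version of the arguments in \cite{So,H,LR}. Passing from moments to characteristic functions by Taylor's formula follows Selberg and Tsang \cite{Ts}, and band-limited smoothing is the classical method of Berry and Esseen \cite{E}.

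Section \ref{lemmas} collects some standard estimates and states two key propositions. We pass to the random model in Section \ref{random}, and prove the propositions in Sections \ref{proofA} and \ref{proofB}. Theorem \ref{main} and Corollary \ref{cor} are deduced in Sections \ref{proofmain} and \ref{proofcor}.

\section{Lemmas and key propositions}\label{lemmas}

The hypotheses of Theorem \ref{main} are in force from now on. Implied constants may depend on the fixed size of $\beta_K$. Let $X$ be the random completely multiplicative function whose values $X(p)$ are independent and uniform on the unit circle. For $\xi=\chi$ or $\xi=X$, put
\[
J=\big((\log q)^6,q_0\big],\qquad P_j(\xi)=\Re\sum_{p\in J}\frac{\xi(p)\chi_j(p)}{\sqrt p},\qquad P=(P_1,\ldots,P_4).
\]
For $p\le q_k$ we have $0\le a(p;k)\le1$ and $1-a(p;k)\ll\log p/\log q_k$. So Mertens' estimates give
\begin{equation}\label{mertens}
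H:=\sum_{p\in J}\frac1p=T+O(\log T),\qquad
\sum_{\substack{p\le q\\ p\notin J}}\frac1p\ll\log T,\qquad
\sum_{p\in J}\frac{1-a(p)}p\ll T^{-5}.
\end{equation}

\begin{lemma}\label{moments}
Let $r\in\mathbb N$.
\begin{enumerate}
\item For complex numbers $b_p$ we have
\[
\E\Big|\sum_{p\le x}b_pX(p)\Big|^{2r}\le r!\Big(\sum_{p\le x}|b_p|^2\Big)^r.
\]
\item Let $|b(n)|\le1$, with $b$ supported on integers composed of primes from a finite set $\mathcal P$. Then
\[
\E\Big|\sum_n\frac{b(n)X(n)}{\sqrt n}\Big|^{2r}\le\exp\Big(O_r\Big(\sum_{p\in\mathcal P}\frac1p\Big)\Big).
\]
\end{enumerate}
If the sums have length less than $q^{1/r}$, then both bounds hold, up to a factor $4$, with $\E_\chi$ in place of $\E$ and with $\chi$ or $\chi^2$ in place of $X$.
\end{lemma}

\begin{proof}
Expand the $r$th power and use the orthonormality of the $X(n)$. In (1) each multinomial coefficient appears squared, and we bound one copy by $r!$. In (2) the moment is at most $\prod_{p\in\mathcal P}\sum_{\nu\ge0}d_r(p^\nu)^2p^{-\nu}$. For the last assertion, extend the average to all characters modulo $q$, note that $\chi\mapsto\chi^2$ is two-to-one, and use orthogonality.
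\end{proof}

\begin{lemma}\label{taylor}
Let $N=\lceil T^2\rceil$ and $\mathcal E_u=\sum_{0\le n<N}(iu\cdot P)^n/n!$, where $u\in[-1,1]^4$. Then $e^{iu\cdot P}-\mathcal E_u$ has $L^2$ norm $O(e^{-T^2})$, both over the primitive characters and in the random model.
\end{lemma}

\begin{proof}
Since $u\cdot P$ is real, the difference is at most $|u\cdot P|^N/N!$ in absolute value. As $q_0^N=q^{o(1)}$, Lemma \ref{moments} shows that its mean square is $\ll(16H)^N/N!\le(16eH/N)^N\le e^{-2T^2}$.
\end{proof}

\begin{lemma}\label{orth}
For $j\ne k$ and $w>z\ge(\log q)^6$ we have
\begin{equation}\label{grh}
\sum_{z<p\le w}\frac{\chi_j\overline{\chi_k}(p)}p\ll\frac1{\log q}.
\end{equation}
Consequently, for bounded $c\in\mathbb C^4$,
\[
\sum_{p\in J}\frac1p\Big|\sum_{j=1}^4c_j\chi_j(p)\Big|^2=H|c|^2+O\Big(\frac1{\log q}\Big).
\]
\end{lemma}

\begin{proof}
The character $\chi_j\overline{\chi_k}$ is non-principal and has modulus less than $q$. On GRH we have $\sum_{p\le t}\chi_j\overline{\chi_k}(p)\log p\ll t^{1/2}\log^2(qt)$ by \cite[Theorem 13.7]{MV}, and partial summation gives \eqref{grh}. For the second claim, expand the square. The primes of $J$ dividing $D_j$ contribute $O((\log q)^{-5})$ to the diagonal.
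\end{proof}

The next lemma is Soundararajan's inequality \cite{So}, in the form given by Chandee \cite[Theorem 2.1]{C}.

\begin{lemma}\label{sound}
Assume GRH. If $\psi$ is primitive of conductor $f\ge3$ and $x\ge e^2$, then
\[
\log|L(\tfrac12,\psi)|\le\Re\sum_{p^\nu\le x}\frac{\psi(p)^\nu}{\nu p^{\nu(1/2+\lambda/\log x)}}\,\frac{\log(x/p^\nu)}{\log x}+O\Big(\frac{\log f}{\log x}\Big).
\]
\end{lemma}

We now state the two propositions. The first says that $P$ is Gaussian with respect to the weight $F$.

\begin{proposition}\label{propA}
Uniformly for $u\in[-1,1]^4$, we have
\[
\E_\chi\big(Fe^{iu\cdot P}\big)=e^{-H|u|^2/4}\,\E_\chi F+O(T^{-5}).
\]
\end{proposition}

For the second, choose an index $0<m<K$ such that
\[
V:=\frac1{\beta_m}\asymp\frac{\log T}{\sqrt{\log\log T}}.
\]
Then $e^{V}=T^{o(1)}$, while $V^V$ grows faster than any power of $T$. Put
\[
R(\xi)=\prod_{m<k\le K}M_k(\xi),\qquad G(\xi)=\sum_{j=1}^4|R(\xi\chi_j)|^4.
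\]
Since $\ell_k\le(4\beta_k)^{-3/4}$, both $M$ and $R$ have length at most $q^\theta$, where
\begin{equation}\label{length}
\theta=\sum_{k=0}^K\ell_k\beta_k\le\frac{4^{-3/4}\beta_K^{1/4}}{1-e^{-1/4}}<9\cdot10^{-7}.
\end{equation}
Also $\sum_{q_m<p\le q_K}1/p\ll\log V$, so Lemma \ref{moments} gives
\begin{equation}\label{G}
\E_\chi G^2+\E\, G(X)^2\ll V^{O(1)}=T^{o(1)}.
\end{equation}

\begin{proposition}\label{propB}
There is a set $\mathcal S$ of primitive characters with $\E_\chi(|F|\one_{\mathcal S^c})\ll1/T$ such that, for $\chi\in\mathcal S$ and $j=1,\ldots,4$,
\[
\log|L(\tfrac12,\chi\chi_j)|=P_j(\chi)+O\big((\log T)^2\big),\qquad |P_j(\chi)|\le T/2,
\]
and $|F(\chi)|\le e^{O(V)}G(\chi)$.
\end{proposition}

\section{Passing to the random model}\label{random}

Let $A$ run over the six two-element subsets of $\{1,2,3,4\}$, and let $A_0=\{1,2\}$. We write
\[
\langle z_j\rangle_A=\prod_{j\in A}z_j\prod_{j\notin A}\overline{z_j},\qquad
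d_A=\prod_{j\in A_0\setminus A}D_j,\qquad d_A'=\prod_{j\in A\setminus A_0}D_j,
\]
so that $F=\langle W_j\rangle_{A_0}$. If $A=\{j_1,j_2\}$ has complement $\{j_3,j_4\}$, put
\[
Z_A(n_1,n_2)=\prod_p\ \sum_{\substack{r,s\ge0\\ r+v_p(n_1)=s+v_p(n_2)}}
\frac{(\chi_{j_1}*\chi_{j_2})(p^r)\,(\overline{\chi_{j_3}}*\overline{\chi_{j_4}})(p^s)}{p^{(r+s)/2}},
\]
where the primes are taken in increasing order.

\begin{theorem}[{\cite[Theorem 1.3]{BFM1}}]\label{twisted}
There are numbers $\epsilon_A$ of modulus $1$ such that, for all $n_1,n_2\le q^{2\cdot10^{-6}}$,
\[
\E_\chi\Big(\big\langle L(\tfrac12,\chi\chi_j)\big\rangle_{A_0}\chi(n_1)\overline{\chi(n_2)}\Big)
=\sum_A\epsilon_AZ_A(d_An_1,d_A'n_2)+O\big(q^{-10^{-5}}\big).
\]
\end{theorem}

Here the six diagonal sums are evaluated as in the second part of the cited theorem, with each value $L(1,\chi_j\overline{\chi_k})$ written as its Euler product. That evaluation takes a residue at $s=0$, and is the same for both parities. With $n=\max\{n_1,n_2\}$, the errors given there total
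\[
\ll_\varepsilon q^\varepsilon\Big(\big(q^{-11/16}D^{272}n^{96}\big)^{1/28}+\big(q^{-25/32}D^{188}n^{50}\big)^{1/80}+q^{-1/2}D^{5/6}\Big),
\]
which is $O_\varepsilon(q^{-1.1\cdot10^{-5}+\varepsilon})$ in our range.

Let $L_p(\xi)=(1-\xi(p)/\sqrt p)^{-1}$. The factor of $Z_A(n_1,n_2)$ at $p$ equals
\[
\E\Big(\big\langle L_p(X\chi_j)\big\rangle_A\,X(p)^{v_p(n_1)-v_p(n_2)}\Big).
\]
In Theorem \ref{twisted}, the factors with $p>q$ do not depend on $n_1,n_2$. They are of the form $1+\sum_{j\in A,\,k\notin A}\chi_j\overline{\chi_k}(p)/p+O(p^{-2})$, so their product is bounded by \eqref{grh}. The main term is therefore $\E\big(\mathcal L(X)X(n_1)\overline{X(n_2)}\big)$, where
\[
\mathcal L(X)=\sum_A\gamma_AX(d_A)\overline{X(d_A')}\prod_{p\le q}\big\langle L_p(X\chi_j)\big\rangle_A,\qquad \gamma_A\ll1.
\]
Finally, put
\[
\widetilde M_k(\xi)=\prod_{p\in I_k}\Big(1-\frac{a(p)\xi(p)}{\sqrt p}\Big),\qquad \widetilde M=\widetilde M_0\prod_{k=1}^KM_k.
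\]

\begin{lemma}\label{transfer}
For $u\in[-1,1]^4$ we have
\[
\E_\chi\big(Fe^{iu\cdot P}\big)=\E\Big(\mathcal L(X)\big\langle\widetilde M(X\chi_j)\big\rangle_{A_0}e^{iu\cdot P(X)}\Big)+O(e^{-T}).
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, \eqref{upper} and Lemma \ref{taylor}, we may replace $e^{iu\cdot P}$ by $\mathcal E_u$ on the left. Write
\[
\big\langle M(\xi\chi_j)\big\rangle_{A_0}\mathcal E_u(\xi)=\sum b(n_1,n_2)\xi(n_1)\overline{\xi(n_2)}.
\]
In this sum,
\begin{equation}\label{short}
n_1,n_2\le q^{2\theta}q_0^N\qquad\text{and}\qquad\sum|b(n_1,n_2)|\ll q^{2\theta}q_0^N,
\end{equation}
and $q^{2\theta}q_0^N\le q^{2\cdot10^{-6}}$ by \eqref{length}. Applying Theorem \ref{twisted} to each term, we obtain
\[
\E_\chi(F\mathcal E_u)=\E\Big(\mathcal L(X)\big\langle M(X\chi_j)\big\rangle_{A_0}\mathcal E_u(X)\Big)+O\big(q^{-8\cdot10^{-6}}\big).
\]

By Lemma \ref{moments} and H\"older's inequality, every fixed moment of $\mathcal L(X)$ is at most $e^{O(T)}$. The same holds for $M_0$, $\widetilde M_0$ and $\prod_{k\ge1}M_k$, evaluated at $X\chi_j$. Hence Lemma \ref{taylor} lets us restore the exponential at a cost of $e^{-T^2+O(T)}$. Since $\ell_0\asymp T^{15/4}$, Rankin's trick gives
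\[
\E\big|\widetilde M_0(X\chi_j)-M_0(X\chi_j)\big|^2\le2^{-\ell_0}\prod_{p\le q_0}\Big(1+\frac2p\Big)\ll e^{-T^3}.
\]
By H\"older's inequality we may then replace the four factors $M_0$ by $\widetilde M_0$, one at a time.
\end{proof}

\section{Proof of Proposition \ref{propA}}\label{proofA}

Given $A$ and $p\in J$, put $x_j=X(p)\chi_j(p)/\sqrt p$ and
\[
\phi_{p,A}=\big\langle(1-x_j)^{-1}\big\rangle_A\,\big\langle1-a(p)x_j\big\rangle_{A_0}\exp\Big(i\sum_{j=1}^4u_j\Re x_j\Big).
\]
By Lemma \ref{transfer} and the independence of the $X(p)$,
\begin{equation}\label{factor}
\E_\chi\big(Fe^{iu\cdot P}\big)=\sum_AC_A\prod_{p\in J}\E\Big(X(p)^{v_p(d_A/d_A')}\phi_{p,A}\Big)+O(e^{-T}).
\end{equation}
Here $C_A$ is $\gamma_A$ times the expectation of the factors involving the primes $p\le q$ outside $J$. It does not depend on $u$. H\"older's inequality, Lemma \ref{moments} and \eqref{mertens} give $C_A\ll T^{O(1)}$.

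Separating $X(p)$ from its conjugate, we have
\[
\phi_{p,A}=\Phi\big(X(p)/\sqrt p\big)\,\Psi\big(\overline{X(p)}/\sqrt p\big),
\]
where
\[
\Phi(w)=\frac{\prod_{j\in A_0}(1-a(p)\chi_j(p)w)}{\prod_{j\in A}(1-\chi_j(p)w)}\exp\Big(\frac{iw}2\sum_{j=1}^4u_j\chi_j(p)\Big).
\]
The function $\Psi$ is obtained from $\Phi$ by conjugating each $\chi_j$ and replacing $A$ and $A_0$ by their complements. Both functions are holomorphic and uniformly bounded for $|w|\le1/2$, and both equal $1$ at $w=0$. With
\[
c_j=\one_A(j)-\one_{A_0}(j)+\frac{iu_j}2,
\]
we find that
\[
\Phi'(0)=\sum_{j=1}^4c_j\chi_j(p)+O(1-a(p)),\qquad
\Psi'(0)=-\sum_{j=1}^4\overline{c_j\chi_j(p)}+O(1-a(p)).
\]
Only equal powers of $X(p)$ and $\overline{X(p)}$ survive the expectation. So $\E\phi_{p,A}=1+\Phi'(0)\Psi'(0)/p+O(p^{-2})$, that is,
\[
\E\phi_{p,A}=1-\frac1p\Big|\sum_{j=1}^4c_j\chi_j(p)\Big|^2+O\Big(\frac{1-a(p)}p+\frac1{p^2}\Big).
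\]
Now $|c|^2=|u|^2/4+|A\triangle A_0|$. By Lemma \ref{orth} and \eqref{mertens}, for all six sets $A$ we obtain
\begin{equation}\label{six}
\prod_{p\in J}\E\phi_{p,A}=\exp\Big(-\frac{H|u|^2}4-H\,|A\triangle A_0|+O(T^{-5})\Big).
\end{equation}

Suppose that $A\ne A_0$. If $p\in J$ divides $d_Ad_A'$, then its factor in \eqref{factor} is $O(p^{-1/2})$, because $\phi_{p,A}=1+O(p^{-1/2})$. It is therefore smaller in modulus than $\E\phi_{p,A}$. By \eqref{six}, the term $A$ in \eqref{factor} is $\ll T^{O(1)}e^{-2H}\ll e^{-T}$. Since $d_{A_0}=d_{A_0}'=1$, we are left with
\[
\E_\chi\big(Fe^{iu\cdot P}\big)=C_{A_0}e^{-H|u|^2/4}\big(1+O(T^{-5})\big)+O(e^{-T}).
\]
Taking $u=0$ and using $\E_\chi F\ll1$ shows that $C_{A_0}=\E_\chi F+O(T^{-5})$. The proposition follows. \qed

\section{Proof of Proposition \ref{propB}}\label{proofB}

Put $x=q_m=q^{1/V}$. Consider any sum $\sum_{p\le x}b_p\chi(p)^\nu$, with $\nu\in\{1,2\}$ and $b_p$ independent of $\chi$. By Markov's inequality and Lemma \ref{moments} with $r=\lfloor V/2\rfloor$, the bound
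\begin{equation}\label{typical}
\Big|\sum_{p\le x}b_p\chi(p)^\nu\Big|\le V^{2/3}\Big(\sum_{p\le x}|b_p|^2\Big)^{1/2}
\end{equation}
fails for a proportion $\ll(rV^{-4/3})^r\le V^{-r/3}\ll T^{-3}$ of the characters.

For each $j$, write $\psi=\chi\chi_j$ and define
\begin{gather*}
S_k=\sum_{p\in I_k}\frac{a(p)\psi(p)}{\sqrt p}\quad(0\le k\le m),\qquad
Q=\sum_{p\le x}\frac{a(p)^2\psi(p)^2}{2p},\\
S'=\sum_{p\le x}\frac{(a(p;m)-a(p))\psi(p)}{\sqrt p},\qquad
S''=\sum_{p\le x}\frac{(a(p)-\one_J(p))\psi(p)}{\sqrt p}.
\end{gather*}
Let $Q'$ be the sum of the terms with $\nu=2$ in Lemma \ref{sound}. We take $\mathcal S$ to be the set of primitive $\chi$ such that, for every $j$:
\begin{enumerate}
\item each of the $O(\log T)$ sums $S_k,S',S'',Q,Q'$ satisfies \eqref{typical};
\item $|R(\psi)|\le T$ and $|P_j(\chi)|\le T/2$;
\item $|W_j(\chi)|\ge1/T$.
\end{enumerate}
Conditions (1) and (2) fail for a proportion $O(T^{-2})$ of the characters; for (2), use the fourth moments given by \eqref{G} and Lemma \ref{moments}. By Cauchy--Schwarz and \eqref{upper}, these characters contribute $O(1/T)$ to $\E_\chi|F|$. If (3) fails, then $|F|\le T^{-1}\prod_{k\ne j}|W_k|$, and \eqref{upper} again gives a contribution of $O(1/T)$. Thus $\E_\chi(|F|\one_{\mathcal S^c})\ll1/T$.

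Now let $\chi\in\mathcal S$, and put $H_k=\sum_{p\in I_k}1/p$. We have $H_0\ll T$ and $\ell_0\asymp T^{15/4}$, while $H_k\ll1$ and $\ell_k\gg V^{3/4}$ for $1\le k\le m$. So (1) gives
\begin{equation}\label{sizes}
|S_k|+H_k=o(\ell_k),\qquad S',Q,Q'\ll V,\qquad S''\ll(\log T)^2,
\end{equation}
uniformly in $k\le m$. For $S'$ we used $a(p;m)-a(p)\ll\log p/\log x$, and for $S''$ we used \eqref{mertens}.

Since $|1+z|\le\exp(\Re z+|z|^2/2)$, the polynomial
\[
w\mapsto\prod_{p\in I_k}\Big(1-\frac{w\,a(p)\psi(p)}{\sqrt p}\Big)
\]
is at most $\exp(2|S_k|+2H_k)$ in modulus on $|w|=2$. Its coefficients sum to $\widetilde M_k(\psi)$, and those of degree at most $\ell_k$ sum to $M_k(\psi)$. Moreover $|\widetilde M_k(\psi)|\ge\exp(-|S_k|-O(H_k))$. By Cauchy's estimate and \eqref{sizes},
\[
\Big|\frac{M_k(\psi)}{\widetilde M_k(\psi)}-1\Big|\le2^{-\ell_k}e^{3|S_k|+O(H_k)}\le e^{-\ell_k/2}\qquad(0\le k\le m).
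\]
These errors sum to $o(1)$, because $\ell_k\asymp(Ve^{m-k})^{3/4}$. Put $M^-=\prod_{k\le m}M_k(\psi)$ and $S=\sum_{k\le m}S_k$. Taking logarithms of the Euler products, we get
\begin{equation}\label{logM}
\log|M^-|=-\Re(S+Q)+O(1)=-\Re S+O(V).
\end{equation}

The character $\psi$ is primitive of conductor $qD_j\le q^2$, so Lemma \ref{sound} gives
\[
\log|L(\tfrac12,\psi)|\le\Re(S+S'+Q')+O(V)=\Re S+O(V).
\]
Combining this with \eqref{logM} and conditions (2) and (3), we obtain
\begin{equation}\label{sandwich}
T^{-2}\le\frac{|W_j(\chi)|}{|R(\psi)|}=\big|L(\tfrac12,\psi)M^-\big|\le e^{O(V)}.
\end{equation}
The upper bound shows that $|F|\le e^{O(V)}\prod_j|R(\chi\chi_j)|\le e^{O(V)}G$. Finally, \eqref{logM} and \eqref{sandwich} give
\[
\log|L(\tfrac12,\psi)|=\Re S+O(\log T)=P_j(\chi)+\Re S''+O(\log T),
\]
and the proposition follows from \eqref{sizes}. \qed

\section{Proof of Theorem \ref{main} using Propositions \ref{propA} and \ref{propB}}\label{proofmain}

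We use the Fej\'er kernel
\[
\kappa(t)=\frac{1-\cos t}{\pi t^2}=\frac1{2\pi}\int_{-1}^1(1-|v|)e^{ivt}\,dv,
\]
which is a probability density on $\mathbb R$.

\begin{lemma}\label{anti}
Uniformly for $t\in\mathbb R$ and $j=1,\ldots,4$, we have
\[
\E_\chi\Big(\frac{G}{1+|P_j-t|}\Big)\le T^{-1/2+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $u$ have $j$th coordinate $v\in[-1,1]$ and all other coordinates zero. The polynomial $G\mathcal E_u$ obeys the bounds \eqref{short}. By orthogonality, with the principal character estimated trivially, its average over the primitive characters equals its expectation in the model up to $O(q^{-1/2})$. In the model $G$ and $P_j$ are independent, since they involve disjoint sets of primes. Hence Lemma \ref{taylor} and \eqref{G} give
\[
\E_\chi\big(Ge^{ivP_j}\big)=\E\,G(X)\prod_{p\in J}\Big(1-\frac{v^2|\chi_j(p)|^2}{4p}+O\Big(\frac1{p^2}\Big)\Big)+O(e^{-T}).
\]
The product is $O(e^{-Hv^2/4})$ by Lemma \ref{orth}. Since $\kappa\gg1$ on $[-1,1]$, for every $s\in\mathbb R$ we get
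\[
\E_\chi\big(G\,\one_{|P_j-s|\le1}\big)\ll\E_\chi\big(G\,\kappa(P_j-s)\big)\le\int_{-1}^1\big|\E_\chi\big(Ge^{ivP_j}\big)\big|\,dv\le T^{-1/2+o(1)}.
\]
Summing this over the unit intervals within distance $T$ of $t$, with weights $(1+|s-t|)^{-1}$, costs a factor $O(\log T)$. The range $|P_j-t|>T$ contributes at most $T^{-1}\E_\chi G$.
\end{proof}

Let $B_j=(\sqrt{T/2}\,U_j)\cap[-T,T]$ and $B=B_1\times\cdots\times B_4$. For $x\in\mathbb R^4$ put
\[
h(x)=\prod_{j=1}^4(\one_{B_j}*\kappa)(x_j),\qquad \rho(x)=\sum_{j=1}^4\sum_{t\in\partial B_j}\frac1{1+|x_j-t|}.
\]
Then $0\le h\le1$, and for all $x,y\in\mathbb R^4$,
\begin{equation}\label{smooth}
|\one_B(y)-h(x)|\ll(1+|x-y|)\rho(x).
\end{equation}
To see this, we may assume that $B$ is nonempty, and it is enough to compare one coordinate at a time. Let $d$ be the distance from $x_j$ to $\partial B_j$. If $d\le|x-y|$, the right side of \eqref{smooth} is at least $1$. Otherwise $\one_{B_j}(y_j)=\one_{B_j}(x_j)$, and this differs from $(\one_{B_j}*\kappa)(x_j)$ by at most $\int_{|t|\ge d}\kappa(t)\,dt\ll1/(1+d)$.

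Write $Y_j=\log|L(1/2,\chi\chi_j)|$, $Y=(Y_1,\ldots,Y_4)$ and $U=U_1\times\cdots\times U_4$. On $\mathcal S$ we have $|Y_j|\le T$, so there the conditions $Y\in\sqrt{T/2}\,U$ and $Y\in B$ agree. By Proposition \ref{propB}, \eqref{smooth} and Lemma \ref{anti},
\begin{align}\label{step1}
\E_\chi\big(F\one_{Y\in\sqrt{T/2}\,U}\big)-\E_\chi\big(Fh(P)\big)
&\ll\frac1T+e^{O(V)}(\log T)^2\,\E_\chi\big(G\rho(P)\big)\\
&\ll T^{-1/2+o(1)}.\nonumber
\end{align}

Next, the integral formula for $\kappa$ gives $h(x)=\int_{[-1,1]^4}g(u)e^{iu\cdot x}\,du$ with $|g|\le T^4$. Let $\mathcal N$ be a standard Gaussian vector in $\mathbb R^4$, so that $\sqrt{H/2}\,\mathcal N$ has characteristic function $e^{-H|u|^2/4}$. Integrating Proposition \ref{propA} against $g$, we find that
\begin{equation}\label{step2}
\E_\chi\big(Fh(P)\big)=\E_\chi F\cdot\E\,h\big(\sqrt{H/2}\,\mathcal N\big)+O(1/T).
\end{equation}

Lastly, apply \eqref{smooth} with $x=\sqrt{H/2}\,\mathcal N$ and $y=\sqrt{T/2}\,\mathcal N$. Outside an event of probability $O(1/T)$ we have $|\mathcal N|\le T^{1/4}$, and then $|x-y|\le1$ and $|y|\le T$. Each $x_j$ has density $O(T^{-1/2})$, so $\E\rho(x)\ll T^{-1/2}\log T$. Therefore
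\begin{equation}\label{step3}
\E\,h\big(\sqrt{H/2}\,\mathcal N\big)=\mathbb P(\mathcal N\in U)+O\big(T^{-1/2}\log T\big).
\end{equation}

We combine \eqref{step1}, \eqref{step2} and \eqref{step3}, and divide by $\E_\chi F$ using \eqref{lower}. This gives
\[
\mu_F\big(\{\chi:Y\in\sqrt{T/2}\,U\}\big)=\mathbb P(\mathcal N\in U)+O\big(T^{-1/2+o(1)}\big)
\]
uniformly in $U$, which is the theorem. \qed

\section{Proof of Corollary \ref{cor}}\label{proofcor}

We argue as in \cite{BELP,BFM2}. Take every $U_j$ to be $(c\sqrt2,\infty)$, or every $U_j$ to be $(-\infty,-c\sqrt2)$, and let $\mathcal T$ be the corresponding set of characters. For large $q$, Theorem \ref{main} and \eqref{lower} give $|\E_\chi(F\one_{\mathcal T})|\gg_c1$. By Cauchy--Schwarz and \eqref{upper}, it follows that $\E_\chi\one_{\mathcal T}\gg_c1$. \qed

\end{document}
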